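# A heat-kernel proof of the Paradan–Vergne semi-classical index formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paradan and Vergne computed the asymptotic expansion, as $k\to\infty$, of the multiplicity distribution of the equivariant index of a Dirac operator twisted by $L^k$, on a possibly non-compact spin manifold with proper moment map. We prove their theorem in full generality by evaluating one cut-off heat trace at time $t\asymp k^{-3/2}$. The proof uses no cohomological index formula, no localization formula and no structure theorem for multiplicities.

## 1. Introduction

### 1.1 The theorem

Let $G$ be a compact connected Lie group, and identify $\mathfrak g$ with $\mathfrak g^*$ by an invariant inner product. Let $M$ be an oriented $G$-manifold of dimension $2d$ with an equivariant spin structure and spinor bundle $S$. Let $L$ be an equivariant line bundle with an invariant Hermitian connection of curvature $-i\Omega$.

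For $X\in\mathfrak g$, put $X_M(x)=\frac{d}{dt}\big|_0e^{-tX}x$, and let $\mathcal L_X$ be the infinitesimal action on sections. The moment map $\phi:M\to\mathfrak g^*$ is defined by $\mathcal L_X=\nabla_{X_M}+i\phi^X$ on $L$, where $\phi^X=\langle\phi,X\rangle$. We assume that $\phi$ is **proper**, and write $r=|\phi|$.

We recall the definitions of [PV]. The Kirwan vector field is $\kappa(x)=(\phi(x))_M(x)$. Its zero set $Z$ is a disjoint union of compact sets $Z_\gamma=Z\cap\phi^{-1}(G\gamma)$, finitely many over each bounded subset of $\mathfrak g^*$.

Let $c$ denote Clifford multiplication. If $U$ is an invariant open set with $U\cap Z$ compact, the symbol $c(\xi-\kappa)$ on $S\otimes L^k|_U$ is transversally elliptic. Its index $Q_k(U\cap Z)$ in the sense of Atiyah [A] depends only on $U\cap Z$. It is additive and independent of the invariant metric. The formal quantization is
$$\sum_\gamma Q_k(Z_\gamma)=\sum_\lambda m(\lambda,k)V_\lambda ,$$
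where $V_\lambda$ has highest weight $\lambda-\rho$. For compact $M$ it is the usual equivariant index.

Let $\beta_\lambda$ be the Liouville measure of the orbit $G\lambda$. For $\varphi\in C_c^\infty(\mathfrak g^*)$, set
$$\langle\Theta_k,\varphi\rangle=\sum_\lambda m(\lambda,k)\,\langle\beta_\lambda,\varphi(\cdot/k)\rangle .$$
Equivalently, $\Theta_k=k^{\dim(G/T)/2}\sum_\lambda m(\lambda,k)\beta_{\lambda/k}$, with $T$ a maximal torus.

Let $R(X)=R-\nabla X_M$ be the equivariant curvature of an invariant metric, and expand
$$\hat A(X)=\det{}^{1/2}\frac{R(X)/2}{\sinh(R(X)/2)}=\sum_n\hat A_n(X).$$
Here $\hat A_n$ has equivariant degree $2n$ and vanishes for odd $n$. Write $\varphi(\xi)=\int e^{i\langle\xi,X\rangle}\hat\varphi(X)\,dX$. The twisted Duistermaat–Heckman distributions are
$$\langle DH_n,\varphi\rangle=\frac1{(-2\pi i)^{d}}\int_M\int_{\mathfrak g}e^{-i\Omega+i\phi^X}\hat A_n(X)\,\hat\varphi(X)\,dX .$$
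The inner integral is supported in the compact set $\phi^{-1}(\operatorname{supp}\varphi)$. By Stokes' theorem, the result does not depend on the invariant metric used near that set. Finally, let $j_{\mathfrak g}(X)=\det\frac{\sinh(\operatorname{ad}X/2)}{\operatorname{ad}X/2}$.

**Theorem** (Paradan–Vergne [PV, Theorem 1.2 and §4.1]). *As $k\to\infty$, the following asymptotic expansion holds against every $\varphi\in C_c^\infty(\mathfrak g^*)$:*
$$\Theta_k\ \sim\ j_{\mathfrak g}^{1/2}(i\partial/k)\sum_{n\ge0}k^{d-n}DH_n .$$

Nothing is assumed about stabilizers, the rank of $\Omega$, or compactness of $Z$.

### 1.2 Earlier proofs

For compact $M$, the theorem follows quickly from the Berline–Vergne formula [BGV, Ch. 8]. Vergne [V2] sketched a proof of the analogous statement for Hamiltonian torus actions.

The general proof in [PV] expands the contribution of each $Z_\gamma$ separately. It rests on four substantial results:

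1. the cohomological index formula for transversally elliptic symbols, in terms of forms with generalized coefficients [PV2];
2. polynomial growth of the localized multiplicities jointly in $(\lambda,k)$, deduced from Vergne's multiplicity formula [V1];
3. non-abelian localization in equivariant cohomology with generalized coefficients [P1];
4. the support theorem for the localized indices [P2].

Loizides, Paradan and Vergne [LPV] later simplified the application to restriction to subgroups, and sketched an extension to other Clifford modules along similar lines. I know of no other proof of the general theorem.

### 1.3 What is new

The proof below uses none of these four results, and it does not use the compact case. It rests on a comparison of two time scales.

Only representations with $|\lambda|\le\ell k$ matter, for a fixed $\ell$. On these, the squared Dirac operator is at least of size $k^2$ in the region $r\ge2\ell$. So for $t\gg k^{-2}$, the McKean–Singer formula survives the insertion of a compactly supported cutoff. For $t\ll k^{-1}$, the ordinary small-time heat expansion is still valid. At $t\asymp k^{-3/2}$ both facts apply, and the theorem is the constant term in $t$. The geometry of the possibly singular sets $Z_\gamma$ plays no role.

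Several ingredients are borrowed, and are proved here in the form needed. The deformed operator and its Bochner formula go back to Tian and Zhang [TZ]. The metric in Lemma 1 is a Cheeger deformation [C]. That lemma contains a short proof of a vanishing theorem of the kind found in [P2, MZ, HS]. The rescaling in Lemma 2 is modelled on [Bi2]. Lemma 3 is the formal part of Bismut's calculation [Bi1], [BGV, §8.3].

We do not treat the variant at a finite-order element of $G$, which [PV] use for their application to functoriality.

### 1.4 Tools

We follow the conventions of [BGV], as [PV] do. Thus $c(v)^2=-|v|^2$ and $\operatorname{str}(c(e_1)\cdots c(e_{2d}))=(-2i)^d$, and $\operatorname{str}$ vanishes in lower Clifford degree. Vectors and covectors are identified by the metric.

Let $D$ be the Dirac operator on $S\otimes L^k$. For a vector field $w$ and $X\in\mathfrak g$, we have the standard identities
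$$D^2=\nabla^*\nabla+\tfrac14\mathrm{scal}-ik\,c(\Omega),\tag{1}$$
$$Dc(w)+c(w)D=-2\nabla_w+\textstyle\sum_\mu c(e_\mu)c(\nabla_{e_\mu}w),\tag{2}$$
$$\mathcal L_X=\nabla_{X_M}-\tfrac14c(dX_M)+ik\phi^X.\tag{3}$$
For a Killing field $w$, the sum in (2) equals $c(dw)$.

**(T1) Analytic description of the index** ([Br, Theorems 2.9 and 5.5]; see [HS, §2] for our signs). Let $U$ be as above, with a complete invariant metric. Put
$$\zeta_k=1+r+|\kappa|+|\nabla\kappa|+\big\|(\mathcal L_X-\nabla_{X_M})|_{X=\phi}\big\| .$$
A smooth invariant function $f\ge0$ is *admissible* if
$$\frac{|df||\kappa|+f\zeta_k+1}{f^2|\kappa|^2}\longrightarrow0\quad\text{at infinity in }U.$$
The operator $D_f=D-if\,c(\kappa)$ is essentially self-adjoint on $C_c^\infty$. For admissible $f$, its graded $L^2$-kernel has finite multiplicities and represents $Q_k(U\cap Z)$.

This is the only non-textbook input. It identifies two definitions of the index for a fixed $k$, and says nothing about characteristic classes or asymptotics.

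**(T2) Representations.** The Casimir operator acts on $V_\lambda$ by $|\lambda|^2-|\rho|^2$. Kirillov's character formula [BGV, §8.2] reads
$$j_{\mathfrak g}^{1/2}(X)\operatorname{tr}_{V_\lambda}(e^X)=\langle\beta_\lambda,e^{i\langle\cdot,X\rangle}\rangle .$$
In particular, $j_{\mathfrak g}^{1/2}$ is the Fourier transform of the probability measure $\beta_\rho$.

**(T3) Heat kernels** [BGV, Ch. 2 and §4.2]. In normal coordinates $y$ at a point $x$, the heat equation of a generalized Laplacian has a unique formal solution
$$(4\pi t)^{-d}e^{-|y|^2/4t}\textstyle\sum_jt^jA_j(y),\qquad A_0(0)=1.$$
The $A_j$ solve linear transport equations along rays. The *heat coefficients* $A_j(0)$ are polynomial in the jets at $x$ of the lower-order terms of the operator. On a closed manifold they give the small-time expansion of the heat kernel on the diagonal, which may be differentiated in $x$ and in parameters.

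Let $R$ be an antisymmetric matrix and $F$ a scalar over a commutative algebra. Mehler's formula says that the operator $-\sum_\mu(\partial_\mu-\frac14\sum_\nu R_{\mu\nu}y_\nu)^2+F$ has
$$\textstyle\sum_jt^jA_j(0)=\det^{1/2}\!\big(\frac{tR/2}{\sinh(tR/2)}\big)\,e^{-tF}.$$

## 2. A lower bound

Given $\ell>0$, call an $L^2$-section of $S\otimes L^k$ *low* if it lies in the sum of the isotypic components with $|\lambda|\le\ell k$.

**Lemma 1.** *Let $\ell$ be large enough in terms of $\mathfrak g$ and $d$, and put $K=\{r\le6\ell\}$. Let $U$ be an invariant open set with $U\cap Z$ compact, which either contains $K$ or is disjoint from it. Then there are a complete invariant metric on $U$, an admissible $f$ vanishing where $r\le5\ell$, and a constant $C$, all independent of $k\geq1$, such that*
$$\|D_fs\|^2\ \ge\ k^2\int_{r\ge2\ell}|s|^2-Ck\int_{U\cap K}|s|^2\tag{4}$$
*for every low $s$ in the domain of $D_f$.*

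*Proof.* Let $(X_a)$ be an orthonormal basis of $\mathfrak g$. Write $v_a$, $\phi_a$, $\mathcal L_a$ for $(X_a)_M$, $\phi^{X_a}$, $\mathcal L_{X_a}$, so that $\kappa=\sum\phi_av_a$. Below, $C_0$ denotes constants depending only on $\mathfrak g$ and $d$. The letter $b$ denotes positive continuous functions on $U$ independent of $k$, $f$ and $s$.

*The metric.* Choose an invariant metric $|\cdot|_0$ and a smooth proper invariant function $\varrho\ge0$ on $U$. Define a new invariant metric on covectors by
$$|\xi|^2=\frac{|\xi|_0^2}{1+|d\varrho|_0^2+\sum_a|d\phi_a|_0^2}+\sum_a\xi(v_a)^2 .$$
It is complete because $|d\varrho|\le1$. By equivariance, $|d\phi_a(v_{a'})|\le C_0r$. Hence
$$|v_a|\le1,\qquad\textstyle\sum_a|\nabla_{v_a}s|^2\le|\nabla s|^2,\qquad|d\phi_a|\le C_0(1+r).\tag{5}$$

*Low sections.* The projection onto low sections preserves $C_c^\infty$ and commutes with $D_f$. So we may take $s\in C_c^\infty$. If $w\ge0$ is invariant and locally bounded, then $\sqrt w\,s$ is low, and the Casimir eigenvalue gives
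$$\int w\sum_a|\mathcal L_as|^2\le\ell^2k^2\int w|s|^2.\tag{6}$$
By (3) and (5), we have pointwise
$$k^2r^2|s|^2\le3\textstyle\sum_a|\mathcal L_as|^2+3|\nabla s|^2+b|s|^2 .$$
Integrate over $\{r\ge2\ell\}$ and use (6). For $\ell\ge3$ this gives
$$k^2\int_{r\ge2\ell}|s|^2\le\tfrac12\|\nabla s\|^2+\int b|s|^2.\tag{7}$$

*The square of $D_f$.* By (2) and (3),
$$\begin{aligned}D_f^2={}&D^2+f^2|\kappa|^2+2f\Big(kr^2+i\sum\phi_a\mathcal L_a\Big)\\&-if\sum c(d\phi_a)c(v_a)-i\,c(df)c(\kappa)-\frac{if}2\sum\phi_a\,c(dv_a).\end{aligned}\tag{8}$$
Pair with $s$ and take real parts. By (6) and Cauchy–Schwarz, the third term contributes at least $\int2fkr(r-\ell)|s|^2$. By (5), the fourth term has norm at most $C_0f(1+r)$. The fifth has norm $|df||\kappa|$.

For the last term, let $N=\sum\phi_a\nabla v_a$, a skew endomorphism of $TU$. Putting $N$ in normal form shows that
$$\big\|\textstyle\sum\phi_ac(dv_a)\big\|\le\operatorname{tr}|N|,\qquad|N|=(N^*N)^{1/2}.$$
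The smooth endomorphism $W=N^*(1+N^*N)^{-1/2}$ satisfies $\|W\|\le1$ and $\operatorname{tr}(WN)\ge\operatorname{tr}|N|-2d$. Since $\nabla\kappa=N+\sum d\phi_a\otimes v_a$, it follows from (5) that
$$f\operatorname{tr}|N|\le\operatorname{div}(fW\kappa)+C_0f(1+r)+b(f+|df|)|\kappa| .$$
Integration by parts gives
$$\int\operatorname{div}(fW\kappa)\,|s|^2\le\|\nabla s\|^2+\int f^2|\kappa|^2|s|^2 .$$
Because the last term of (8) carries a factor $\frac12$, it uses up only half of $\|\nabla s\|^2+\int f^2|\kappa|^2|s|^2$. Together with (1) and (7), we obtain
$$\|D_fs\|^2\ge k^2\int_{r\ge2\ell}|s|^2+\int V|s|^2,$$
where
$$V=\tfrac12f^2|\kappa|^2+f\big(2kr(r-\ell)-C_0(1+r)\big)-b(f+|df|)|\kappa|-bk .$$

*The function $f$.* Take $\ell\ge3$ so large that $2r(r-\ell)\ge C_0(1+r)+1$ whenever $r\ge2\ell$. Put $f=\psi u^{-2}$. Here $\psi\geq 0$ is a smooth invariant function equal to $0$ for $r\le5\ell$ and to $1$ for $r\ge6\ell$, and $u>0$ is smooth and invariant.

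We can make $u+|du|$ smaller than any prescribed positive continuous function. To do so, take $u=\sum\epsilon_n\psi_n$, with $(\psi_n)$ an invariant partition of unity with compact supports and with small $\epsilon_n>0$.

Outside $K$, completing the square in $f|\kappa|$ gives
$$V\ge k(f-b)-\tfrac12b^2\Big(1+\frac{|df|}f\Big)^2=u^{-2}\Big(k(1-bu^2)-\tfrac12b^2(u+2|du|)^2\Big).$$
This is nonnegative for all $k\ge1$ once $u+|du|$ is small enough. On the compact set $U\cap K$ we have $V\ge-Ck$. This proves (4).

Finally, $\zeta_k\le bk$. Outside a compact set, $\kappa\neq0$ and the ratio in (T1) is at most
$$(2u|du||\kappa|+u^2bk+u^4)/|\kappa|^2 .$$
So a sufficiently small choice of $u$ also makes $f$ admissible for every $k$. ∎

Now fix the test function $\varphi$. Both sides of the theorem are invariant, so we may assume that $\varphi$ is invariant. Fix $\ell$ as in Lemma 1 with $\operatorname{supp}\varphi\subset\{|\xi|\le\ell\}$. Choose $6\ell<r_1<r_2<\cdots\to\infty$ outside the discrete set $r(Z)$.

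On each shell $\{r_n<r<r_{n+1}\}$, inequality (4) shows that $D_f$ has no low kernel. By (T1), the shells contribute nothing to $m(\lambda,k)$ for $|\lambda|\le\ell k$.

From now on $U=\{r<r_1\}$, with the metric and the function $f$ of Lemma 1. We have shown that
$$m(\lambda,k)=[\ker D_f^+:V_\lambda]-[\ker D_f^-:V_\lambda]\qquad\text{for }|\lambda|\le\ell k.\tag{9}$$
Fix a smooth invariant function $0\le\chi\le1$, equal to $1$ for $r\le3\ell$ and supported in $K'=\{r\le4\ell\}$. Note that $D_f=D$ near $K'$.

## 3. The heat expansion

For $Y\in\mathfrak g$, put $v=Y_M$ and $B=\frac14c(v)$. For $0\le\sigma\le1$ and complex $|z|\le1$, set
$$H_{\sigma,z}=(D+\sigma B)^2+zB+\mathcal L_Y .$$
The operator we need is $H_{0,0}$. The one whose coefficients are easy to compute is Bismut's Laplacian $H_{1,0}$. The parameter $z$ serves to compare them. By (1)–(3),
$$\begin{aligned}H_{\sigma,z}={}&\nabla^*\nabla+(1-\tfrac\sigma2)\nabla_v-\tfrac{\sigma^2}{16}|v|^2+\tfrac{\sigma-1}4c(dv)+zB\\&+\tfrac14\mathrm{scal}-ik\,c(\Omega)+ik\phi^Y.\end{aligned}\tag{10}$$

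Let $a_j(x)\in\operatorname{End}S_x$ be the $j$-th heat coefficient at $x$ of $H_{\sigma,z}-ik\phi^Y(x)$, where the subtracted term is a constant. It is smooth in $x$ and polynomial in $(k,Y,\sigma,z)$. Write
$$\alpha_j^\sigma(x;k,Y)=\operatorname{str}a_j(x)\big|_{z=0},\qquad\Lambda=k+|Y|^2 .$$

**Lemma 2.** *The following estimates are uniform in $x\in K'$, $k$, $Y$, $\sigma$ and $z$.*

(a) $a_j=O(\Lambda^j)$.

(b) *For each $J$ and for $0<t\le1/\Lambda$,*
$$\big(e^{-t\mathcal L_Y}e^{-tD_f^2}\big)(x,x)=\frac{e^{-itk\phi^Y(x)}}{(4\pi t)^d}\Big(\sum_{j\le J}t^ja_j\big|_{\sigma=z=0}+O\big((t\Lambda)^J\big)\Big).$$

*Proof.* Put $h=\Lambda^{-1/2}$, so that $h^2k\le1$ and $h|Y|\le1$. Multiply the metric by $\Lambda$, and use the normal coordinates $y\mapsto\exp_x(hy)$ on a fixed small ball $|y|<\delta$. Trivialize $S$ and $L$ by radial parallel transport.

On this ball, the generalized Laplacian
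$$P=h^2\big(H_{\sigma,z}-ik\phi^Y(x)\big)$$
is uniformly elliptic, and its coefficients are uniformly bounded in $C^\infty$. By (10), only two terms need comment. The connection form $\omega$ of $L$ vanishes at $x$, and enters as $(h^2k)\,h^{-1}\omega(hy)$. The moment map enters as $i(h^2k)\,h^{-1}\big(\phi^{hY}(hy)-\phi^{hY}(0)\big)$. Both are bounded in $C^\infty$.

The transport solutions $A_j$ for $P$ are therefore uniformly bounded in $C^\infty$. Since $A_j(0)=h^{2j}a_j$, this proves (a).

For (b), take $\sigma=z=0$. Let $\eta$ be a cutoff in the ball, equal to $1$ near $0$, and set
$$p_\tau(y)=\eta(y)(4\pi\tau)^{-d}e^{-|y|^2/4\tau}\sum_{j\le J'}\tau^jA_j(y).$$
Then $p_\tau\to\delta_x$ as $\tau\to0$. If $J'\geq J$ is large, $q_\tau=(\partial_\tau+P)p_\tau$ is uniformly $O(\tau^J)$ in $C^{2d}$ for $\tau\le1$.

The operator $P$ extends to $U$ as $h^2(D_f^2+\mathcal L_Y-ik\phi^Y(x))$. Its semigroup is $e^{-\tau h^2D_f^2}$ times a commuting unitary, so it is an $L^2$-contraction. Duhamel's formula gives
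$$p_\tau-e^{-\tau P}\delta_x=\int_0^\tau e^{-(\tau-\tau')P}q_{\tau'}\,d\tau' .$$
Thus this difference and its image under $P^d$ are $O(\tau^J)$ in $L^2$. By the interior elliptic estimate and Sobolev's inequality on the ball, the difference is $O(\tau^J)$ at $y=0$. Set $\tau=t\Lambda$ and return to the original volume form. ∎

Taking $Y=0$ gives
$$\operatorname{Tr}\big(\chi e^{-tD_f^2}\chi\big)=O(t^{-d})\qquad(0<t\le1/k).\tag{11}$$
For $0<t\le1/k$ and **all** $Y\in\mathfrak g$, we then have
$$\operatorname{Str}\big(e^{-t\mathcal L_Y}\chi e^{-tD_f^2}\chi\big)=\int_U\chi^2\,\frac{e^{-itk\phi^Y}}{(4\pi t)^d}\sum_{j\le J}t^j\alpha_j^0\,dx+O\big(t^{-d}(t\Lambda)^J\big).\tag{12}$$
For $t\Lambda\le1$ this is (b). For $t\Lambda\ge1$, both the supertrace and the integral are within the error bound, by (11) and (a).

**Lemma 3.** (a) *There are complex vector fields $w_j$ near $K'$, polynomial in $(k,Y)$ and $O(\Lambda^j)$ on $K'$, with $w_{-1}=0$ and*
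$$\alpha_j^1-\alpha_j^0=\operatorname{div}w_j-ik\,d\phi^Y(w_{j-1}).$$

(b) *We have $\alpha_j^1=0$ for $j<d$. The polynomial $\alpha_{d+m}^1$ has degree at most $m$ in $Y$. Its part of degree $m$, multiplied by the volume form, is*
$$(-2i)^d\sum_{p=0}^d\hat A_{m+p}(Y)_{[2p]}\,\frac{(ik\Omega)^{d-p}}{(d-p)!},$$
*where $[2p]$ denotes the component of exterior degree $2p$.*

*Proof.* (a) The identity concerns local coefficients, so we may prove it on a closed manifold containing a neighbourhood of $K'$. Use the double
$$\{(x,y)\in M\times\mathbb R:\ r(x)^2+y^2=r_0^2\},$$
where $r_0^2>(5\ell)^2$ is a regular value of $r^2$. It inherits the action, the spin structure and $L$. Give it an invariant metric equal to ours near the copy of $K'$ in $\{y>0\}$.

The odd operator $Q=D+\sigma B$ commutes with $H=H_{\sigma,0}$, and $\partial_\sigma H=QB+BQ$. By Duhamel's formula, $\partial_\sigma e^{-tH}=Q\Gamma+\Gamma Q$, where
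$$\Gamma=-\int_0^te^{-(t-t')H}Be^{-t'H}dt'=\partial_z\big|_{z=0}e^{-tH_{\sigma,z}} .$$
The supertrace vanishes on supercommutators. So for every smooth function $\eta$,
$$\partial_\sigma\operatorname{Str}(\eta\,e^{-tH})=\operatorname{Str}\big((\eta Q-Q\eta)\Gamma\big)=-\operatorname{Str}\big(c(d\eta)\Gamma\big).$$
Equivalently,
$$\partial_\sigma\operatorname{str}e^{-tH}(x,x)=\operatorname{div}\sum_\mu\operatorname{str}\big(c(e_\mu)\Gamma(x,x)\big)e_\mu .$$
Insert the expansion $e^{-tH_{\sigma,z}}(x,x)\sim(4\pi t)^{-d}e^{-itk\phi^Y(x)}\sum t^ja_j$, with $k$ and $Y$ fixed. Compare powers of $t$ and integrate in $\sigma$. This gives the identity, with
$$w_j=\int_0^1\sum_\mu\operatorname{str}\big(c(e_\mu)\,\partial_za_j|_{z=0}\big)e_\mu\,d\sigma .$$
The bound on $w_j$ follows from Lemma 2(a) and Cauchy's estimate in $z$.

(b) This is Getzler's order count. By (10),
$$H_{1,0}-ik\phi^Y(x)=\Delta'+\tfrac14\mathrm{scal}-ik\,c(\Omega)+ik\big(\phi^Y-\phi^Y(x)\big),$$
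where $\Delta'=-\operatorname{tr}(\nabla'\nabla')$ and $\nabla'=\nabla-\frac14\langle v,\cdot\rangle$.

Use normal coordinates at $x$, trivialize by radial $\nabla'$-parallel transport, and expand in Taylor series. Assign order $1$ to $\partial_\mu$ and $c(e_\mu)$, order $-1$ to $y_\mu$, order $2$ to the coordinates of $Y$, and order $0$ to $k$. In leading parts, Clifford multiplication becomes exterior multiplication.

The curvature of $\nabla'$ on $(e_\mu,e_\nu)$ is
$$\tfrac12c\big(\langle Re_\mu,e_\nu\rangle\big)-\tfrac12\langle\nabla_{e_\mu}v,e_\nu\rangle-ik\,\Omega(e_\mu,e_\nu).$$
It has order at most $2$. Its part of order $2$ is $\frac12R(Y)_{\mu\nu}$, where $R(Y)_{\mu\nu}=\langle R(Y)e_\mu,e_\nu\rangle_x$. In the radial gauge it follows that
$$\nabla'_\mu=\partial_\mu-\tfrac14\textstyle\sum_\nu R(Y)_{\mu\nu}y_\nu+(\text{order}\le0).$$
The term $\phi^Y-\phi^Y(x)$ has order at most $1$. So our operator has order $2$, with leading part
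$$-\sum_\mu\Big(\partial_\mu-\tfrac14\sum_\nu R(Y)_{\mu\nu}y_\nu\Big)^2-ik\,\Omega_x .$$

By induction in the transport equations, $A_j$ has order at most $2j$, and its part of order $2j$ solves the transport equations of this leading operator. By Mehler's formula, the part of order $2j$ of $a_j$ is the component of equivariant degree $2j$ of $\hat A(Y)e^{ik\Omega}$. The supertrace extracts Clifford degree $2d$, with the factor $(-2i)^d$. This proves (b). ∎

## 4. Proof of the theorem

Throughout, $k$ is large and
$$k^{-3/2}\le t\le2k^{-3/2}.$$
All estimates are uniform for $t$ in this range.

Define $\varphi_k$ by $\hat\varphi_k(X)=j_{\mathfrak g}^{1/2}(X/k)\hat\varphi(X)$. By (T2), $|\hat\varphi_k|\le|\hat\varphi|$ and $\varphi_k(\xi)=\langle\beta_\rho,\varphi(\xi+\cdot/k)\rangle$. Hence $\varphi_k$ is supported in $\{|\xi|\le2\ell\}$, and Taylor's formula gives
$$\varphi_k\sim j_{\mathfrak g}^{1/2}(-i\partial/k)\varphi\quad\text{in }C_c^\infty.\tag{13}$$

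Consider the operator
$$T_k=\int_{\mathfrak g}\hat\varphi_k(X)\,e^{\mathcal L_X/k}\,dX .$$
By (T2), its trace on $V_\lambda$ is $\langle\beta_\lambda,\varphi(\cdot/k)\rangle$. By Schur's lemma, it acts there by the scalar $\varphi(\lambda/k)$. It therefore vanishes on the orthogonal complement of the low sections, and (9) gives
$$\langle\Theta_k,\varphi\rangle=\operatorname{Str}(T_k|_{\ker D_f}).$$

### Step 1. McKean–Singer with a cutoff

We claim that
$$\langle\Theta_k,\varphi\rangle=\operatorname{Str}\big(T_k\,\chi e^{-tD_f^2}\chi\big)+O(k^{-\infty}).\tag{14}$$

Let $E$ be the space of low sections in the spectral subspace $|D_f|\le k/2$, and let $\Pi$ be the orthogonal projection onto $E$. For $k\ge4C$, inequality (4) gives $\|\chi s\|^2\ge\frac12\|s\|^2$ on $E$. The map $s\mapsto\chi s$ is compact on $E$ by Rellich's lemma. So $E$ is finite-dimensional.

Let $s\in E$ be an eigenvector of $D_f$. Let $0\le\psi\le1$ be smooth and invariant, equal to $0$ for $r\le2\ell$ and to $1$ for $r\ge3\ell$. Applying (4) to $\psi s$ gives
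$$\tfrac34k\|\psi s\|\le\|D_f(\psi s)\|\le\tfrac12k\|\psi s\|+\|c(d\psi)s\| .$$
Thus $\|\psi s\|\le\frac4k\|c(d\psi)s\|$. Iterate this with any fixed number of such cutoffs, each equal to $1$ on the support of the previous one. We get
$$\int_{r\ge3\ell}|s|^2=O(k^{-\infty})\|s\|^2,$$
uniformly in $s$. The same holds for eigenvectors of $D_f^2$ in $E$, since each is a sum of at most two orthogonal eigenvectors of $D_f$.

Nonzero eigenvalues cancel in the supertrace over $E$. Using a graded orthonormal basis of joint eigenvectors of $D_f^2$ and $T_k$, we find
$$\begin{aligned}\langle\Theta_k,\varphi\rangle&=\operatorname{Str}\big(T_k\Pi e^{-tD_f^2}\big)\\&=\operatorname{Str}\big(\chi T_k\Pi e^{-tD_f^2}\chi\big)+O(k^{-\infty})\operatorname{Tr}\big(\Pi e^{-tD_f^2}\big).\end{aligned}$$
The last trace is at most $2\operatorname{Tr}(\chi e^{-tD_f^2}\chi)$, which is $O(t^{-d})$ by (11).

Finally, $\chi T_k(1-\Pi)e^{-tD_f^2}\chi$ has trace norm at most
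$$\sup|\varphi|\cdot e^{-tk^2/8}\operatorname{Tr}\big(\chi e^{-tD_f^2/2}\chi\big).$$
This is $O(k^{-\infty})$, because $tk^2\ge k^{1/2}$. This proves (14).

### Step 2. Inserting the heat expansion

In (12), put $Y=-X/(tk)$. Then
$$e^{-t\mathcal L_Y}=e^{\mathcal L_X/k},\qquad e^{-itk\phi^Y}=e^{i\phi^X},\qquad t\Lambda\le2k^{-1/2}(1+|X|^2).$$
Integrate (12) against $\hat\varphi_k(X)\,dX$. The left side becomes the supertrace in (14). Since $\hat\varphi$ decreases rapidly, the error is $O(k^{(3d-J)/2})$.

By Lemma 3(a),
$$e^{i\phi^X}\sum_{j\le J}t^j(\alpha_j^1-\alpha_j^0)=\operatorname{div}\Big(e^{i\phi^X}\sum_{j\le J}t^jw_j\Big)-it^Je^{i\phi^X}d\phi^X(w_J).$$
The last term is $O(|X|(t\Lambda)^J)$, so it contributes an error of the same size.

For any polynomial $q$,
$$\int\hat\varphi_k(X)\,e^{i\phi^X}q(X)\,dX=\big(q(-i\partial)\varphi_k\big)\circ\phi .$$
This function is supported in $\{r\le2\ell\}$, where $\chi=1$. So after the $X$-integration we may drop $\chi$, and the divergence integrates to zero. Therefore
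$$\langle\Theta_k,\varphi\rangle=F_k(t)+O\big(k^{(3d-J)/2}\big),\tag{15}$$
where
$$F_k(t)=\frac1{(4\pi)^d}\int_U\int_{\mathfrak g}\hat\varphi_k(X)\,e^{i\phi^X}\sum_{j\le J}t^{j-d}\,\alpha_j^1\Big(x;k,-\frac X{tk}\Big)\,dX\,dx .$$

### Step 3. Taking the constant term

By Lemma 3(b), $F_k$ is a polynomial in $t$ of degree at most $J$. Fix distinct numbers $\tau_0,\dots,\tau_J\in[1,2]$. Lagrange interpolation gives
$$F_k(0)=\sum_nb_n\,F_k(\tau_nk^{-3/2}),\qquad\sum_nb_n=1,$$
with constants $b_n$ independent of $k$. The left side of (15) does not depend on $t$. Hence (15) also holds with $F_k(0)$ in place of $F_k(t)$.

Lemma 3(b) computes this constant term:
$$F_k(0)=\frac1{(2\pi i)^d}\sum_{m=0}^{J-d}\sum_{p=0}^d(-k)^{d-m-p}\int_U\int_{\mathfrak g}\hat\varphi_k(X)\,e^{i\phi^X}\hat A_{m+p}(X)_{[2p]}\frac{(-i\Omega)^{d-p}}{(d-p)!}\,dX .$$
Group the terms by $n=m+p$. Only even $n$ occur, so $(-k)^{d-n}=(-1)^dk^{d-n}$. For $n\le J-d$, the terms add up to $k^{d-n}\langle DH_n,\varphi_k\rangle$. The finitely many remaining terms are $O(k^{2d-J-1})$. For every $J\ge d$, we conclude that
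$$\langle\Theta_k,\varphi\rangle=\sum_{n\le J-d}k^{d-n}\langle DH_n,\varphi_k\rangle+O\big(k^{(3d-J)/2}\big).$$
Since $J$ is arbitrary, inserting (13) proves the theorem. ∎
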